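\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\ee}{\varepsilon}

\begin{document}

\title{\textbf{\textsc{On the genealogy of Galton--Watson trees\\ with infinite mean}}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We sample finitely many individuals at a large time in a non-explosive continuous-time Galton--Watson tree with infinite mean. With no regularity assumption on the offspring law, we prove that their genealogy, observed on any time grid of bounded density, is close in total variation to a time-changed Bolthausen--Sznitman coalescent. We find exactly when the sequence of mergers also converges, and we obtain a necessary and sufficient condition for the central limit theorem for branching Brownian motion.
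\end{abstract}

\section{Introduction}

The ancestry of a few individuals picked at random in a branching population has been studied at least since B\"uhler \cite{Buh}. For continuous-time Galton--Watson trees with finite mean, the picture is now detailed. Harris, Johnston and Roberts \cite{HJR} found the universal limit in the critical case with finite variance, and Harris, Johnston and Pardo \cite{HJP} found the limits for critical laws with regularly varying tails. Johnston \cite{Joh} treated the sub-critical and super-critical cases under moment conditions; in the latter, the lines of descent separate at times that remain bounded. At the other end, trees that explode are the subject of the recent paper \cite{HJP2}. In between lie the trees whose mean is infinite but whose population is always finite. We answer the following question: \textit{what is the genealogy of a sample taken at a large time in such a tree?}

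As far as we know, this has remained open, and related answers are available only for special tails. Bertoin and Le Gall \cite{BLG} identified the genealogy of Neveu's continuous state branching process (CSBP) with the coalescent of Bolthausen and Sznitman \cite{BS}. Birkner et al.\ \cite{Bir} showed that exact relations of this kind are confined to stable mechanisms. Schweinsberg \cite{Sch} obtained the Bolthausen--Sznitman coalescent for populations of fixed size whose offspring tail is equivalent to $c/x$. In discrete time, Athreya \cite{Ath} proved that two individuals have a recent common ancestor when the tail is regularly varying with index in $(-1,0)$. For general mechanisms, Duquesne and Labb\'e \cite{DL} proved that a growing CSBP with infinite mean has an Eve: one initial family eventually makes up almost all of the population (see also Foucart and Ma \cite{FM}). This shows that sampled lines do not separate at bounded times, but it tells neither when nor how they separate.

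\medskip

We need some standard facts, for which we refer to Harris \cite[Chapter V]{Har}. The tree starts from one individual. Each individual lives for an exponential time with mean one, and is then replaced by a number of children distributed as an $\bbN$-valued variable $\xi$. Let $Z_t$ be the population size at time $t$, and let $m(x)=\bE[\xi\wedge x]$ be the truncated mean. Except in Remark \ref{finite}, our standing assumption is
\begin{equation}\label{hyp}
\bE[\xi]=\infty\qquad\textrm{and}\qquad \int^\infty\frac{dx}{x\,m(x)}=\infty .
\end{equation}
For $p\in(0,1]$, set
\begin{equation}\label{Phi}
\Phi(p)=1-\bE\big[(1-p)^\xi\big]-p\qquad\textrm{and}\qquad r(p)=\frac{\Phi(p)}{p}=\sum_{i\geq0}\bP(\xi>i)(1-p)^i-1 .
\end{equation}
The function $r$ is decreasing and $r(0+)=\infty$. Its only zero $\gamma\in(0,1]$ is the survival probability. We write $\bP^*$ for $\bP$ conditioned on survival; then $Z_t\to\infty$, $\bP^*$-a.s. Since $1+r(p)$ lies between $(1-e^{-1})m(1/p)$ and $m(1/p)$, the second condition in (\ref{hyp}) reads $\int_{0+}dp/\Phi(p)=\infty$. This is the classical criterion for non-explosion.

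The function $u(t,p)=1-\bE[(1-p)^{Z_t}]$ solves $\partial_tu=\Phi(u)$. Hence, for $p\in(0,\gamma)$,
\begin{equation}\label{flow}
\int_p^{u(t,p)}\frac{dq}{\Phi(q)}=t\qquad\textrm{and}\qquad\partial_pu(t,p)=\frac{\Phi(u(t,p))}{\Phi(p)} .
\end{equation}
Let $\theta$ be the backward orbit defined by $\theta'=-\Phi(\theta)$ and $\theta(0)=\gamma/2$. It is a decreasing bijection from $\bbR$ onto $(0,\gamma)$, and $u(h,\theta(t))=\theta(t-h)$. We set
\[
R(t)=r(\theta(t))=-\frac{\theta'(t)}{\theta(t)}\qquad\textrm{and}\qquad\varphi(t)=-\theta'(t)\in(0,1] .
\]
The function $R$ increases from $0$ to $\infty$. Up to a random shift of time, it is the growth rate of the population, in the following sense. The almost sure statement goes back to Grey \cite{Gre}.

\begin{proposition}\label{shift}
There is a random variable $\tau$, real on survival and equal to $-\infty$ on extinction, such that a.s.\ $\theta(t+x)Z_t$ tends to $\infty$ for all $x<\tau$ and to $0$ for all $x>\tau$. It satisfies $\bP(\tau>x)=\theta(x)$. Moreover, $m(Z_t)/R(t+\tau)\to1$ in $\bP^*$-probability.
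\end{proposition}

We now define the genealogy of a sample. Let $n\geq2$ and $[n]=\{1,\dots,n\}$.

\begin{definition}
On $\{Z_t\geq n\}$, choose uniformly an ordered sample of $n$ distinct individuals alive at time $t$. For $s\in[0,t]$, let $\Pi_t(s)$ be the partition of $[n]$ that groups the individuals having the same ancestor at time $s$. The \textit{merger sequence} $\Sigma_t$ is the list of the successive values of $\Pi_t(s)$ as $s$ decreases from $t$ to $0$. On $\{Z_t<n\}$, these objects take a cemetery value.
\end{definition}

Let $(B(a))_{a\geq0}$ be a Bolthausen--Sznitman coalescent on $[n]$, started from singletons and independent of the tree. When it has $b$ blocks, any $k\geq 2$ given blocks merge at rate $(k-2)!(b-k)!/(b-1)!$, and the total rate is $b-1$. Its semigroup is explicit \cite{BS,Pit}. During a time $\log(1/\alpha)$, a given grouping of $b$ blocks into $j$ groups of sizes $c_1,\dots,c_j$ occurs with probability
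\begin{equation}\label{BS}
\frac{(j-1)!}{(b-1)!}\,\frac1\alpha\,\prod_{l=1}^j e_\alpha(c_l),\qquad\textrm{where}\quad e_\alpha(c)=\alpha\prod_{i=1}^{c-1}(i-\alpha).
\end{equation}
Our main result says that (\ref{hyp}) alone forces this genealogy.

\begin{theorem}\label{main}
Assume (\ref{hyp}). Fix $n\geq2$, $K\geq1$ and a non-empty open interval $I\subset\bbR$. For a finite set $S\subset[0,t]$, let $\Delta(t,S)$ be the total variation distance between the laws, under $\bP(\,\cdot\,|\,\tau\in I)$, of
\[
\big(\Pi_t(s)\big)_{s\in S}\qquad\textrm{and}\qquad\Big(B\Big(\log\frac{R(t+\tau)}{R(s+\tau)}\Big)\Big)_{s\in S} .
\]
Then $\sup_S\Delta(t,S)\to0$ as $t\to\infty$, where $S$ ranges over the subsets of $[0,t]$ that have at most $K$ points in each interval of length one.
\end{theorem}

Taking $I=\bbR$ gives the result under $\bP^*$. The set $S$ may consist of any $K$ times, or of all the integers in $[0,t]$. By Proposition \ref{shift}, the clock of the coalescent is asymptotically $\log m(Z_s)$. Here are three examples, in which the convergence is that of finite dimensional marginals.
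\begin{itemize}
\item If $m(x)\sim a\log x$, then $\Pi_t(t-s)\to B(as)$, $s\geq0$.
\item If $m(x)\sim(\log x)^\kappa$ with $0<\kappa<1$, then $\Pi_t(ct)\to B(\frac{\kappa}{1-\kappa}\log\frac1c)$, $0<c<1$.
\item If $m(x)\sim\log\log x$, then $\Pi_t(t^c)\to B(\log\frac1c)$, $0<c<1$.
\end{itemize}

For irregular laws, the clock may advance in very short bursts, and a grid does not resolve the mergers within a burst. The next theorem says exactly when this matters. In particular, it shows that $S$ cannot be replaced by $[0,t]$ in Theorem \ref{main}. Set
\[
\ee(t)=\frac1{R(t)^3}\int_{\theta(t)}^\gamma\Phi(q)\,\Phi''(q)^2\,dq .
\]

\begin{theorem}\label{shape}
Assume (\ref{hyp}). Say that $(\mathrm M_n)$ holds if, under $\bP^*$, $\Sigma_t$ converges in law to the merger sequence of $B$.
\begin{itemize}
\item[(i)] $(\mathrm M_3)$ always holds. In particular, three lines merge at once with probability tending to $1/4$.
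\item[(ii)] The following are equivalent:
\begin{itemize}
\item[(ii-a)] $(\mathrm M_n)$ holds for all $n$;
\item[(ii-b)] $(\mathrm M_4)$ holds;
\item[(ii-c)] $\int_t^{t+1}(1\wedge\ee(s))\,ds\to0$ as $t\to\infty$.
\end{itemize}
\item[(iii)] These conditions hold if $m$ is slowly varying. They fail for some laws satisfying (\ref{hyp}).
\end{itemize}
\end{theorem}

We next let the individuals move as independent standard Brownian motions in $\bbR^d$. The ancestor starts at $0$, and children start where their parent dies. Let $\mu_t$ be the empirical probability measure of the positions at time $t$, divided by $\sqrt t$. For branching random walks, Harris \cite{Har} conjectured a Gaussian limit. This was proved under moment conditions by several authors; see Asmussen and Kaplan \cite{AK} and Biggins \cite{Big}. In contrast, Fleischmann and Wachtel \cite{FW} found a Dirac mass for Neveu's mechanism, as did Athreya and Hong \cite{AH} in the setting of \cite{Ath}. Theorem \ref{main} yields all the possible limits. Let $H_{ij}$ be the time at which $i$ and $j$ merge in $B$, with $H_{ii}=0$.

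\begin{theorem}\label{clt}
Assume (\ref{hyp}). Under $\bP^*$, $\mu_t$ converges in law for the weak topology iff there is $\beta\in[0,\infty]$ such that
\begin{equation}\label{RV}
\forall c\in(0,1),\qquad \lim_{t\to\infty}R(ct)/R(t)=c^\beta,
\end{equation}
with $c^\infty=0$. The three cases are as follows.
\begin{itemize}
\item[(i)] (\ref{RV}) holds with $\beta=0$ iff $m(x^2)/m(x)\to1$. The limit is the standard Gaussian law.
\item[(ii)] (\ref{RV}) holds with $\beta\in(0,\infty)$ iff $m(x^c)/m(x)\to c^{\beta/(1+\beta)}$ for all $c>0$. The limit is diffuse and not deterministic. A sample of size $n$ from it is distributed as a family that is, given $B$, centred Gaussian with covariances $e^{-H_{ij}/\beta}\,\mathrm{Id}$.
\item[(iii)] If $\beta=\infty$, the limit is the Dirac mass at a standard Gaussian point.
\end{itemize}
\end{theorem}

With Remark \ref{finite}, this gives a criterion for every non-explosive super-critical offspring law: \textit{the central limit theorem holds in probability iff $\bE[\xi\wedge x^2]\sim\bE[\xi\wedge x]$ as $x\to\infty$.}

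\medskip

The method comes from the proof of the Eve property in \cite[Section 3.3]{DL}. There, two individuals are sampled, the normalisation by the population size is written as an integral over a Laplace parameter, and this parameter is carried back to time $0$ along the flow. By the analogue of (\ref{flow}), the probability of having distinct ancestors becomes an average of ratios of growth rates. We apply this change of variable to a whole genealogy. For integer-valued populations, the integral is over a marking probability, as in Lambert \cite{Lam}, Johnston \cite{Joh}, and Johnston and Lambert \cite{JL}. The link between power functions and (\ref{BS}) is the one found in \cite{BLG}.

What we add is a way to dispense with regular variation. The flow between two points is locally a power function, with an error that depends on these two points only (Lemma \ref{power}). This error is integrable in time (Lemma \ref{integrable}). Since $\tau$ has a density, the errors are summable along any grid of bounded density.

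Continuous time is essential. In discrete time, Schuh and Barbour \cite{SB} showed that some processes with infinite mean can be normalised to have a finite non-zero limit with positive probability. Two independent families then stay comparable forever with positive probability, so no coalescent with a diverging clock can describe them.

\medskip

Section \ref{lawsec} contains the estimates on the flow, the proof of Proposition \ref{shift} and two exact sampling formulas. The three theorems are proved in turn in Sections \ref{mainsec}, \ref{shapesec} and \ref{cltsec}.

\section{The law of the sample.}\label{lawsec}

\subsection{Preliminary estimates on the flow.}

Given $\xi$, let $\xi_p$ be binomial with parameters $\xi$ and $p$, and set $a_k(p)=\bP(\xi_p=k)$. Differentiating (\ref{Phi}) gives, for $k\geq2$ and $j\geq1$,
\begin{equation}\label{deriv}
(-1)^{k-1}p^k\,\Phi^{(k)}(p)=k!\,a_k(p)\qquad\textrm{and}\qquad(-1)^jp^{j+1}r^{(j)}(p)=j!\,\bP(\xi_p\geq j+1).
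\end{equation}
For the second identity, note that $\binom ijp^{j+1}(1-p)^{i-j}$ is the probability that the $(j+1)$-th success in a sequence of Bernoulli trials occurs at trial $i+1$. We measure the irregularity of $r$ at $p\in(0,\gamma)$ by
\begin{equation}\label{delta}
\delta(p)=-\frac{p\,r'(p)}{r(p)}=\frac{\bP(\xi_p\geq2)}{\Phi(p)}=1-\frac{\Phi'(p)}{r(p)} .
\end{equation}
It need not tend to $0$ with $p$, but the orbit $\theta$ spends little time where it is large.

\begin{lemma}\label{integrable}
For all $t\in\bbR$, $\ \int_t^\infty\delta(\theta(s))\,ds=1/R(t)$.
\end{lemma}
\begin{proof}
We have $R'=-r'(\theta)\,\theta\, r(\theta)=\delta(\theta)R^2$. Thus $(1/R)'=-\delta(\theta)$, and $R(\infty)=\infty$.
\end{proof}

Let $h\geq0$, $p\in(0,\gamma)$ and $q=u(h,p)$. Keep each individual alive at time $h$ with probability $p$, independently. Conditionally on being positive, the number of kept individuals has a law $g_{h,p}$ given by
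\begin{equation}\label{gdef}
\sum_{c\geq1}g_{h,p}(c)\,z^c=1-\frac{u(h,(1-z)p)}{q} .
\end{equation}

\begin{lemma}\label{power}
Set $\alpha=r(q)/r(p)\in(0,1]$. Then $g_{h,p}(1)=\alpha$. There is a constant $C_n$, depending only on $n$, such that if $\delta(p)+\delta(q)\leq1$, then
\[
\forall c\leq n,\qquad\big|c!\,g_{h,p}(c)-e_\alpha(c)\big|\leq C_n\,\alpha\,\big(\delta(p)+\delta(q)\big).
\]
\end{lemma}
\begin{proof}
For $y$ near $1$, set $W(y)=u(h,yp)/q$ and $\rho_p(y)=r(yp)/r(p)$, and define $\rho_q$ likewise. By (\ref{gdef}), $c!\,g_{h,p}(c)=(-1)^{c-1}W^{(c)}(1)$. By (\ref{flow}),
\begin{equation}\label{ode}
W'(y)=\alpha\,\frac{W(y)}{y}\,\frac{\rho_q(W(y))}{\rho_p(y)},\qquad W(1)=\rho_p(1)=\rho_q(1)=1 .
\end{equation}
In particular $W'(1)=\alpha$. We differentiate (\ref{ode}) repeatedly. By induction, $W^{(c)}(1)/\alpha$ is a universal polynomial in $\alpha$ and in the numbers $\rho_p^{(j)}(1)$ and $\rho_q^{(j)}(1)$, $1\leq j<c$. If $\rho_p$ and $\rho_q$ are replaced by the constant $1$, these numbers vanish and the solution of (\ref{ode}) is $y^\alpha$, whose $c$-th derivative at $1$ is $(-1)^{c-1}e_\alpha(c)$. Finally, (\ref{deriv}) gives
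\[
|\rho_p^{(j)}(1)|=j!\,\frac{\bP(\xi_p\geq j+1)}{\Phi(p)}\leq j!\,\delta(p),
\]
and similarly for $q$. The result follows because polynomials are Lipschitz on bounded sets.
\end{proof}

\subsection{Grey martingales and proof of Proposition \ref{shift}.}

Let $(\mathcal F_t)$ be the filtration of the tree. For $x\in\bbR$, the process $(1-\theta(t+x))^{Z_t}$ is a bounded martingale with mean $1-\theta(x)$. So, a.s., $\theta(t+x)Z_t$ has a limit in $[0,\infty]$ for all rational $x$. Let $\tau$ be the supremum of the rationals for which this limit is positive. If $x<y$, then
\[
\frac{\theta(t+y)}{\theta(t+x)}=\exp\Big(-\int_{t+x}^{t+y}R(s)\,ds\Big)\longrightarrow0 .
\]
Therefore $\theta(t+x)Z_t$ tends to $\infty$ for all real $x<\tau$ and to $0$ for all real $x>\tau$. Taking the mean of the limit of the martingale, we get $\bP(\tau<x)\leq1-\theta(x)\leq\bP(\tau\leq x)$. Since $\theta$ is continuous, $\bP(\tau>x)=\theta(x)$. Thus $\bP(\tau\in\bbR)=\gamma$. As $\tau=-\infty$ on extinction, $\tau$ is a.s.\ real on survival, and its density under $\bP^*$ is $\varphi/\gamma$.

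It remains to compare $m(Z_t)$ and $R(t+\tau)$. For $A>0$, Lemma \ref{integrable} and $\varphi\leq1$ give $\bE[\delta(\theta(t+\tau));\tau\geq-A]\leq1/R(t-A)$. Hence
\begin{equation}\label{deltazero}
\delta(\theta(t+\tau))\longrightarrow0\quad\textrm{in $\bP^*$-probability.}
\end{equation}
Next, the martingale property gives $\bP(\tau\leq x\,|\,\mathcal F_t)=(1-\theta(t+x))^{Z_t}$. Let $y>0$ and, on $\{Z_t>y/\gamma\}$, choose $x$ such that $\theta(t+x)=y/Z_t$. We obtain $\bP^*(Z_t\,\theta(t+\tau)<y)\to1-e^{-y}$.

It is therefore enough to prove that, for $p\in(0,\gamma)$ and all integers $z\geq2$ with $zp\in[1/A,A]$,
\begin{equation}\label{mr}
|m(z)-r(p)-1|\leq C_A\,\delta(p)\,r(p).
\end{equation}
Let $Y$ be binomial with parameters $j$ and $p$. If $j\leq z$, then $jp-\bP(Y\geq1)=\bE[(Y-1)_+]\leq(1+A)\bP(Y\geq2)$. If $j>z$, then $\bP(Y\geq2)$ is bounded below in terms of $A$. In both cases,
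\[
|(j\wedge z)\,p-\bP(Y\geq1)|\leq C_A\,\bP(Y\geq2).
\]
Averaging over $j=\xi$ and dividing by $p$ gives (\ref{mr}). \qed

\subsection{Sampling formulas.}

On $\{Z_t\geq n\}$, let $L_t$ be a variable that has, given the tree and the sample, the Beta$(n,Z_t-n+1)$ density
\[
\frac np\binom{Z_t}{n}p^n(1-p)^{Z_t-n},\qquad p\in(0,1).
\]
Under $\bP_p$, we instead mark each individual alive at time $t$ with probability $p$, independently. We denote by $N$ the number of marks, and we take as a sample the marked individuals, in uniform random order. Conditioning on the tree shows that, for any measurable $F\geq0$,
\begin{equation}\label{mark}
\bE\big[F(\Pi_t,L_t)\,;\,Z_t\geq n\big]=\int_0^1\frac{n\,dp}{p}\;\bE_p\big[F(\Pi_t,p)\,;\,N=n\big].
\end{equation}

We now carry the parameter back along the flow. On $G_t=\{Z_t\geq n,\,L_t<\gamma\}$, define $X_t$ by $\theta(t+X_t)=L_t$. Under $\bP^*$, $Z_tL_t$ converges in law to a Gamma$(n)$ variable. For $\eta>0$, Proposition \ref{shift} then shows that $\theta(t+\tau+\eta)<L_t<\theta(t+\tau-\eta)$ with $\bP^*$-probability tending to one. Thus
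\begin{equation}\label{Xtau}
\bP\big(G_t\,\triangle\,\{\tau\in\bbR\}\big)\to0\qquad\textrm{and}\qquad X_t\to\tau\ \textrm{ in $\bP^*$-probability.}
\end{equation}

Let $p=\theta(t+x)$. Under $\bP_p$, an individual alive at time $s$ has a marked descendant with probability $u(t-s,p)=\theta(s+x)$. Those that do form the \textit{reduced tree}. Let $\bP^x$ be $\bP_p$ conditioned on $\{N\geq1\}$. By the branching property, the reduced tree is under $\bP^x$ a time-inhomogeneous Markov branching tree, with the following transitions.
\begin{itemize}
\item A line present at time $s$ has, at time $s'>s$, a number of descendant lines with law $g_{s'-s,\theta(s'+x)}$. By Lemma \ref{power}, it does not branch in between with probability $R(s+x)/R(s'+x)$.
\item At time $s$, a line splits into $k\geq2$ lines at rate $a_k(q)/q$, where $q=\theta(s+x)$.
\end{itemize}
Since $|dp/p|=R(t+x)\,dx$ and $\bP_p(N\geq1)=\theta(x)=\varphi(x)/R(x)$, formula (\ref{mark}) gives
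\begin{equation}\label{key}
\bE\big[F(\Pi_t,X_t)\,;\,G_t\big]=\int_\bbR dx\,\varphi(x)\;n\,\frac{R(t+x)}{R(x)}\;\bE^x\big[F(\Pi_t,x)\,;\,N=n\big].
\end{equation}

We make (\ref{key}) explicit in two ways. First, let $0=s_0<\dots<s_k=t$, and set
\[
\alpha_i=\frac{R(s_i+x)}{R(s_{i+1}+x)}\qquad\textrm{and}\qquad g_i=g_{s_{i+1}-s_i,\,\theta(s_{i+1}+x)} .
\]
If $\pi'$ is obtained by grouping the $b$ blocks of $\pi$ into $j$ groups of sizes $c_1,\dots,c_j$, set
\begin{equation}\label{Q}
Q_i^x(\pi,\pi')=\frac{(j-1)!}{(b-1)!}\,\frac1{\alpha_i}\,\prod_{l=1}^jc_l!\,g_i(c_l).
\end{equation}
Otherwise, set $Q_i^x(\pi,\pi')=0$.

\begin{lemma}\label{grid}
Let $\pi_0,\dots,\pi_k$ be partitions of $[n]$ such that $\pi_0$ has one block and $\pi_k$ has $n$ blocks. Then
\[
\bP\big(G_t\,;\,X_t\in dx\,;\,\Pi_t(s_i)=\pi_i,\ 0\leq i\leq k\big)=\varphi(x)\prod_{i=0}^{k-1}Q_i^x(\pi_{i+1},\pi_i)\;dx .
\]
\end{lemma}
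\begin{proof}
We may assume that the partitions are nested. They define a tree with $k+1$ levels and labelled leaves. Let $c(v)$ be the number of children of an inner vertex $v$, and let $i(v)$ be its level. This tree has $\prod_vc(v)!$ plane orderings. If siblings in the reduced tree are ordered at random, each of these labelled plane trees has $\bP^x$-probability $\frac1{n!}\prod_vg_{i(v)}(c(v))$. We conclude by (\ref{key}), because $\prod_i\alpha_i=R(x)/R(t+x)$ and the ratios of factorials in (\ref{Q}) telescope to $1/(n-1)!$.
\end{proof}

\begin{lemma}\label{mergers}
Let $\sigma$ be a merger sequence with $l$ steps, whose $j$-th step merges $k_j$ blocks out of $b_j$. Then $\bP(G_t\,;X_t\in dx\,;\Sigma_t=\sigma)=\varphi(x)\,w_t(\sigma,x)\,dx$, where, with $q_0=\theta(t+x)$,
\[
w_t(\sigma,x)=\frac1{(n-1)!}\int_{q_0<q_1<\dots<q_l<\theta(x)}\ \prod_{j=1}^l\Big(\frac{r(q_j)}{r(q_{j-1})}\Big)^{b_j-1}\,\frac{k_j!\,a_{k_j}(q_j)}{q_j^2\,r(q_j)}\,dq_j .
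\]
\end{lemma}
\begin{proof}
Let $t>t_1>\dots>t_l>0$ and $q_j=\theta(t_j+x)$. We count plane orderings as above. The $\bP^x$-probability that $N=n$ and that the mergers of $\sigma$ occur in $dt_1,\dots,dt_l$ is
\[
\frac1{n!}\,\frac{R(x)}{r(q_l)}\,\prod_{j=1}^l\Big(\frac{r(q_j)}{r(q_{j-1})}\Big)^{b_j}\,\frac{k_j!\,a_{k_j}(q_j)}{q_j}\,dt_j .
\]
We multiply by $n\,r(q_0)/R(x)$, as in (\ref{key}), and we use $|dt_j|=dq_j/(q_jr(q_j))$.
\end{proof}

\section{Proof of Theorem \ref{main}.}\label{mainsec}

Let $S$ be as in the theorem. For $x\in\bbR$, we compare two measures on the sequences of partitions indexed by $S$. The first one, $\mathsf b_x$, is the law of $(B(\log\frac{R(t+x)}{R(s+x)}))_{s\in S}$. The second one, $\mathsf q_x$, is given by Lemma \ref{grid}: the law of $(X_t,(\Pi_t(s))_{s\in S})$ restricted to $G_t$ is $\varphi(x)\,dx\,\mathsf q_x$. Write $\|\cdot\|$ for the $\ell^1$ norm. We claim that
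\begin{equation}\label{claim}
\lim_{t\to\infty}\ \sup_S\int_\bbR\varphi(x)\,\|\mathsf q_x-\mathsf b_x\|\,dx=0 .
\end{equation}
This implies the theorem. Indeed, $\tau$ has no atom in $\bbR$, so by (\ref{Xtau}) the events $G_t\cap\{X_t\in I\}$ and $\{\tau\in I\}$ differ by a set whose probability tends to $0$.

Let us prove (\ref{claim}). We have $\|\mathsf q_x-\mathsf b_x\|=\|\mathsf q_x\|+1-2\|\mathsf q_x\wedge\mathsf b_x\|$. Moreover $\int\varphi=\gamma$ and $\int\varphi(x)\|\mathsf q_x\|\,dx=\bP(G_t)\to\gamma$. So it suffices to show that
\begin{equation}\label{overlap}
\liminf_{t\to\infty}\ \inf_S\int_\bbR\varphi(x)\,\|\mathsf q_x\wedge\mathsf b_x\|\,dx\geq\gamma .
\end{equation}
Fix $A,s_*>0$ and let $t>s_*$. Adding points to $S$ can only decrease the integral in (\ref{overlap}). After replacing $K$ by $K+3$, we may thus assume that $S=\{s_0<\dots<s_k\}$ contains $0$, $s_*$ and $t$. Set
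\[
\delta_i=\delta(\theta(s_i+x))\qquad\textrm{and}\qquad D(x)=\sum_{i:\,s_i\geq s_*}\delta_i .
\]

Let $P_i^x$ be the kernel (\ref{BS}) with $\alpha=\alpha_i$. We compare (\ref{BS}) and (\ref{Q}) by means of Lemma \ref{power}; the factor $\alpha$ in that lemma cancels the factor $1/\alpha_i$. This gives a constant $C\geq1$, depending only on $n$, such that
\begin{equation}\label{rows}
\forall\pi,\qquad\sum_{\pi'}(P_i^x\wedge Q_i^x)(\pi,\pi')\geq1-C(\delta_i+\delta_{i+1}).
\end{equation}
The inequality is trivial when $\delta_i+\delta_{i+1}>1$.

We start from singletons at time $t$ and apply the sub-Markov kernels $P_i^x\wedge Q_i^x$ down to time $s_*$. By (\ref{rows}), the resulting measure on sequences has mass at least $1-2CD(x)$. It is dominated by the corresponding marginal of $\mathsf b_x$, and any two integers merge at rate one in $B$. So the sequences that have more than one block at time $s_*$ carry a mass at most $n^2R(s_*+x)/R(t+x)$.

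We extend each remaining sequence to the times $s_i<s_*$ by the one-block partition. These steps have weight one for both $P_i^x$ and $Q_i^x$, because $g_i(1)=\alpha_i$. We obtain a measure dominated by both $\mathsf q_x$ and $\mathsf b_x$. Hence
\begin{equation}\label{lower}
\|\mathsf q_x\wedge\mathsf b_x\|\geq1-2CD(x)-n^2\,\frac{R(s_*+x)}{R(t+x)} .
\end{equation}

Any real number belongs to at most $K(2A+1)$ of the intervals $[s_i-A,s_i+A]$. By Lemma \ref{integrable},
\[
\int_{-A}^A\varphi(x)D(x)\,dx\leq K(2A+1)\int_{s_*-A}^\infty\delta(\theta(s))\,ds=\frac{K(2A+1)}{R(s_*-A)} .
\]
By (\ref{lower}), the integral in (\ref{overlap}) is therefore at least
\[
\int_{-A}^A\varphi(x)\,dx-\frac{2CK(2A+1)}{R(s_*-A)}-n^2\,\frac{R(s_*+A)}{R(t-A)} .
\]
This bound does not depend on $S$. We let $t$, then $s_*$, then $A$ tend to $\infty$, and (\ref{overlap}) follows. \qed

\section{Proof of Theorem \ref{shape}.}\label{shapesec}

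For a.e.\ $x$, we have $\sum_\sigma w_t(\sigma,x)=\|\mathsf q_x\|$. By (\ref{claim}), this sum tends to $1$ in $L^1(\varphi(x)dx)$. So the variables $w_t(\sigma,\tau)$ are uniformly integrable under $\bP^*$ along any sequence $t\to\infty$. By (\ref{Xtau}),
\begin{equation}\label{average}
\bP^*(\Sigma_t=\sigma)=\bE^*[w_t(\sigma,\tau)]+o(1).
\end{equation}
In this section, we write $p=\theta(t+x)$.

\subsection{Samples of size three and four.}

Let $\star_n$ be the sequence in which all $n$ blocks merge at once. Its probability for $B$ is $(n-1)^{-2}$. By Lemma \ref{mergers} and (\ref{deriv}),
\[
w_t(\star_n,x)=\frac{(-1)^{n-1}}{(n-1)!\,r(p)^{n-1}}\int_p^{\theta(x)}\Phi(q)^{n-2}\,\Phi^{(n)}(q)\,dq .
\]
We use the identities
\[
\Phi\Phi'''=\big(\Phi\Phi''-\tfrac12(\Phi')^2\big)'\quad\textrm{and}\quad
\Phi^2\Phi^{(4)}=\big(\Phi^2\Phi'''-2\Phi\Phi'\Phi''+\tfrac23(\Phi')^3\big)'+2\Phi(\Phi'')^2 .
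\]
By (\ref{deriv}) and (\ref{delta}), $\Phi'(p)=(1-\delta(p))r(p)$ and $p^{k-1}|\Phi^{(k)}(p)|\leq k!\,\delta(p)r(p)$ for $k\geq2$. The boundary terms at $\theta(x)$ do not depend on $t$, whereas $r(p)\to\infty$. So, for fixed $x$ and whenever $\delta(p)\leq1$,
\[
w_t(\star_3,x)=\tfrac14+O(\delta(p))+o(1)\qquad\textrm{and}\qquad w_t(\star_4,x)=\tfrac19-\tfrac13\,\ee(t+x)+O(\delta(p))+o(1).
\]
By (\ref{deltazero}), (\ref{average}) and uniform integrability, $\bP^*(\Sigma_t=\star_3)\to1/4$. The three other sequences for $n=3$ are equally likely, which proves (\textit{i}).

Since $w_t(\star_4,\cdot)\geq0$, the second estimate shows that $\bP^*(\ee(t+\tau)>1)\to0$. In the same way, we then get
\[
\bP^*(\Sigma_t=\star_4)=\tfrac19-\tfrac13\,\bE^*[1\wedge\ee(t+\tau)]+o(1).
\]
The density of $\tau$ is continuous and positive, so (\textit{ii-c}) holds iff $\ee(t+\tau)\to0$ in $\bP^*$-probability. Thus (\textit{ii-b}) implies (\textit{ii-c}). Clearly, (\textit{ii-a}) implies (\textit{ii-b}).

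\subsection{Proof that (\textit{ii-c}) implies (\textit{ii-a}).}

From any sequence of times tending to $\infty$, we extract a subsequence along which $\delta(p)\to0$ and $\ee(t+x)\to0$ for a.e.\ $x$. We fix such an $x$.

Let $p\leq q<\gamma$. The function $\bP(\xi_q\geq2)=\Phi(q)-q\Phi'(q)$ has derivative $q|\Phi''(q)|$. By the Cauchy--Schwarz inequality,
\[
\bP(\xi_q\geq2)\leq\bP(\xi_p\geq2)+\big(\ee(t+x)\,r(p)^3\big)^{1/2}\Big(\int_0^q\frac{v\,dv}{r(v)}\Big)^{1/2}.
\]
The last integral is at most $q^2/r(q)$. Dividing by $\Phi(q)$, we get
\begin{equation}\label{window}
\delta(q)\leq y^{-1}\delta(p)+y^{-3/2}\,\ee(t+x)^{1/2},\qquad\textrm{where}\quad y=r(q)/r(p).
\end{equation}

For $k\geq2$, set $r_k(q)=q^{-1}\sum_{j=1}^{k-1}j\,a_j(q)-1$. Since $q\,a_j'(q)=j\,a_j(q)-(j+1)a_{j+1}(q)$ and $r(q)=q^{-1}\sum_{j\geq1}a_j(q)-1$, we have
\begin{equation}\label{rk}
-r_k'(q)=k(k-1)\,\frac{a_k(q)}{q^2}\qquad\textrm{and}\qquad|r_k(q)-r(q)|\leq k\,\delta(q)\,r(q).
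\end{equation}
Let $\nu_k$ be the image of the measure $-r_k'(q)\,dq/r(p)$ on $(p,\theta(x))$ under $q\mapsto r(q)/r(p)$. By (\ref{window}) and (\ref{rk}), $\nu_k([y,y'])\to y'-y$ for all $0<y<y'<1$. So $\nu_k$ converges vaguely to Lebesgue measure on $(0,1)$. With $y_0=1$, Lemma \ref{mergers} reads
\[
w_t(\sigma,x)=\frac{\prod_j(k_j-2)!}{(n-1)!}\int_{1>y_1>\dots>y_l>0}\ \prod_{j=1}^l\Big(\frac{y_j}{y_{j-1}}\Big)^{b_j-1}\,\frac{\nu_{k_j}(dy_j)}{y_j} .
\]
The constant in front is the product of the rates in $B$ of the mergers of $\sigma$. So, if each $\nu_k$ is replaced by Lebesgue measure, the right side is the probability $w(\sigma)$ that $B$ has merger sequence $\sigma$, the merger times being $\log(1/y_j)$.

The integrand is continuous and nonnegative on an open set, hence $\liminf w_t(\sigma,x)\geq w(\sigma)$. By (\ref{average}) and Fatou's lemma, $\liminf\bP^*(\Sigma_t=\sigma)\geq w(\sigma)$ along the subsequence. Since $\sum_\sigma w(\sigma)=1$, this proves (\textit{ii-a}).

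\subsection{Proof of Theorem \ref{shape} (\textit{iii}).}

Suppose that $m$ is slowly varying. By (\ref{Phi}) and Karamata's Tauberian theorem \cite[Corollary 1.7.3]{BGT}, $r(q)\sim m(1/q)$ as $q\to0$. Since $r$ is convex, $\frac q2|r'(q)|\leq r(q/2)-r(q)$, so $\delta(q)\to0$. Next, $\Phi(\Phi'')^2\leq2\delta\,r^2|\Phi''|$ by (\ref{deriv}). Fix $q_*<\gamma$ so small that $\Phi'(q_*)\geq0$. For $p<q_*$, we have $\int_p^{q_*}|\Phi''|\leq\Phi'(p)\leq r(p)$. Therefore $\limsup_{t\to\infty}\ee(t)\leq2\sup_{q\leq q_*}\delta(q)$. Letting $q_*\to0$ gives (\textit{ii-c}).

We now give a counterexample. For $j\geq2$, set $K_j=2^{(j!)^2}$ and $\bP(\xi=K_j)=j!/K_j$, and put the remaining mass on $1$. The mean is infinite, and
\[
r(q)=\sum_{i\geq2}i!\;\frac{1-(1-q)^{K_i}-q}{qK_i} .
\]
Let $J_j=[K_{j+1}^{-1/2},K_j^{-2}]$. Uniformly on $J_j$, the term $i=j$ is equivalent to $j!$ as $j\to\infty$. The earlier terms add up to $o(j!)$, and the later ones to at most $\sum_{i>j}i!\,K_i^{-1/2}=o(1)$. Thus $r\sim j!$ on $J_j$, and the time $\int_{J_j}dq/\Phi(q)$ that $\theta$ spends in $J_j$ tends to $\infty$. In particular (\ref{hyp}) holds.

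On $[1/K_j,2/K_j]$, we have $\Phi\geq c\,j!/K_j$ and $|\Phi''|\geq c\,j!\,K_j$ for an absolute constant $c>0$. So $\ee(t)\geq c^3/2$ whenever $\theta(t)\in J_j$ with $j$ large, and (\textit{ii-c}) fails. \qed

\section{Proof of Theorem \ref{clt}.}\label{cltsec}

Let $T_t(i,j)$ be the time at which the lines of the sampled individuals $i$ and $j$ separate, with $T_t(i,i)=t$. Given the tree and the sample, their rescaled positions are centred Gaussian with covariances $t^{-1}T_t(i,j)\,\mathrm{Id}$. As $Z_t\to\infty$, the law of these $n$ positions differs from $\bE^*[\mu_t^{\otimes n}]$ by $o(1)$ in total variation. The mean measure $\bE^*[\mu_t]$ is the standard Gaussian law, so the laws of the $\mu_t$ are tight. Hence $\mu_t$ converges in law iff all its moment measures converge weakly.

\paragraph{Sufficiency.} Assume (\ref{RV}). Since $R$ is monotone, $R(ct+\tau)/R(t+\tau)\to c^\beta$, $\bP^*$-a.s., for all $c\in(0,1)$. Now $T_t(i,j)>ct$ iff $i$ and $j$ are in the same block of $\Pi_t(ct)$. By Theorem \ref{main}, $(t^{-1}T_t(i,j))_{i<j}$ converges in law to $(e^{-H_{ij}/\beta})_{i<j}$, where the entries are read as $0$ if $\beta=0$ and as $1$ if $\beta=\infty$.

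This gives the convergence and the three limits. If $0<\beta<\infty$, then $e^{-H_{12}/\beta}\in(0,1)$ a.s. The second moment measure of the limit then gives no mass to the diagonal and is not a product, so the limit is diffuse and not deterministic.

\paragraph{Necessity.} Assume that $\mu_t$ converges in law. At the point $(v,v)$, the characteristic function of two sampled positions is $\bE^*[\exp(-|v|^2(1+T_t(1,2)/t))]$. So $T_t(1,2)/t$ converges in law. Let $F$ be the limiting distribution function. By Theorem \ref{main} with $n=2$,
\[
\bE^*\big[R(ct+\tau)/R(t+\tau)\big]\longrightarrow F(c)
\]
at every continuity point $c\in(0,1)$. Let $c'<c<c''$ be such points. For large $t$, on $\{|\tau|\leq A\}$,
\[
\frac{R(c'(t+A)+\tau)}{R(t+A+\tau)}\leq\frac{R(ct)}{R(t)}\leq\frac{R(c''(t-A)+\tau)}{R(t-A+\tau)} .
\]
All three ratios lie in $[0,1]$. We take expectations, and we let $t\to\infty$, then $A\to\infty$, then $c',c''\to c$. This shows that $R(ct)/R(t)$ converges for a dense set of $c\in(0,1)$. For a monotone function, this forces (\ref{RV}) with some $\beta\in[0,\infty]$; see Feller \cite[VIII.8, Lemma 1]{Fel}.

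\paragraph{The conditions on $m$.} Let $\beta<\infty$ and $\kappa=\beta/(1+\beta)$. Set $y(t)=-\log\theta(t)$ and $\ell(y)=r(e^{-y})$. Then $y'=R=\ell\circ y$, and the inverse function of $y$ has derivative $1/\ell$. We use the rules for integrating, inverting and composing regularly varying functions \cite[Section 1.5]{BGT}. If $R$ is regularly varying with index $\beta$, then $y$ has index $1+\beta$, so $\ell$ has index $\kappa$. Conversely, if $\ell$ has index $\kappa$, then the inverse of $y$ has index $1-\kappa$, so $R$ has index $\beta$.

Finally, if $\ell(y)$ or $m(e^y)$ is regularly varying in $y$, then $r$ or $m$ is slowly varying, and Karamata's Tauberian theorem gives $\ell(y)\sim m(e^y)$. Thus (\ref{RV}) holds iff $m(x^c)/m(x)\to c^\kappa$ for all $c>0$. When $\kappa=0$, the case $c=2$ suffices by monotonicity. \qed

\begin{remark}\label{finite}
Suppose that $1<\bE[\xi]<\infty$. Then $m(x^2)/m(x)\to1$, and $\mu_t$ converges in $\bP^*$-probability to the Gaussian law. Indeed, (\ref{flow}) and (\ref{mark}) still hold, and now $r(0+)<\infty$. Given $Z_s=z\geq2$, the probability that $Z_t\geq2$ and $T_t(1,2)\leq s$ is, with $u=u(t-s,p)$,
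\[
z(z-1)\int_0^1p\,(\partial_pu)^2(1-u)^{z-2}\,dp\ \geq\ z(z-1)\int_0^\gamma\frac{r(q)}{r(0+)}\,q(1-q)^{z-2}\,dq .
\]
The right side does not depend on $t$ and tends to $1$ as $z\to\infty$. So $T_t(1,2)$ is tight, and we conclude as in the case $\beta=0$.
\end{remark}

\begin{remark}
Under (\ref{hyp}), the convergence in Theorem \ref{clt} (\textit{i}) is never almost sure. By a theorem of Kesten \cite{Kes}, i.i.d.\ nonnegative variables with infinite mean satisfy $\limsup_k\xi_k/(\xi_1+\dots+\xi_{k-1})=\infty$ a.s. Applied to the successive offspring numbers, this shows that $\mu_t$ has an atom of mass close to one at arbitrarily large times.
\end{remark}

\end{document}
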